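\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain} \textwidth=36pc \textheight=51pc
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbf{k}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Universal enveloping algebras of Poisson polynomial extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the universal enveloping algebra of $A=R[x_1,\dots,x_n]$ for every Poisson bracket on $A$ that extends the bracket of a Poisson algebra $R$. It is free over $R^e$, and a Weyl algebra over $R^e$ is free over its associated graded algebra. We determine when it is an iterated Ore extension of $R^e$ in its natural generators. As consequences, the ring-theoretic invariants known to survive Poisson-Ore extensions survive all such extensions, two of them under a finiteness or linearity condition. We apply the results to double Poisson-Ore extensions, and we give a four-dimensional Poisson algebra for which the Poincar\'e-Birkhoff-Witt theorem fails.
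\end{abstract}
\maketitle

\section*{Introduction}
To a Poisson algebra $R$, Oh \cite{Oh1} attached an associative algebra $R^e$, with maps $m,h\colon R\to R^e$, for which
\[
\mathbf{PMod}(R)\equiv\mathbf{Mod}(R^e).
\]
L\"u, Wang and Zhuang \cite{LWZ1} proved that if $A$ is an iterated Poisson-Ore extension of $R$, then $A^e$ is an iterated Ore extension of $R^e$ of twice the length. They deduced that seven properties pass from $R^e$ to $A^e$. There is a version for superalgebras in \cite{La}. L\"u, Oh, Wang and Yu \cite{LOWY} treated the double Poisson-Ore extensions of \cite{LOW}, for which $A^e$ is an iterated double Ore extension. They point out that this does not give the inheritance of the seven properties, which they obtain in special situations.

In all these extensions the brackets involving a new variable have a prescribed form of low degree. We remove this restriction. A \emph{Poisson polynomial extension} of $R$ is the algebra $A=R[x_1,\dots,x_n]$ with any Poisson bracket extending that of $R$. Put $A_j=R[x_1,\dots,x_j]$. In $A^e$ we write $x_i$ for $m_{x_i}$ and $y_i$ for $h_{x_i}$. The $m$-th Weyl algebra is denoted by $\D_m$.

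\begin{theorem}\label{Thm}
Let $A=R[x_1,\dots,x_n]$ be a Poisson polynomial extension of an arbitrary Poisson algebra $R$.
\begin{enumerate}
\item $A^e$ is a free left $R^e$-module on the monomials $x^ay^b$, and a free right $R^e$-module on the monomials $y^bx^a$, where $a,b\in\mathbb N^n$.
\item Filter $A^e$ by the degree in $y_1,\dots,y_n$. Then $\gr A^e$ embeds in the iterated Ore extension $R^e\otimes\D_{2n}$ of $R^e$, and the latter is free over $\gr A^e$ on both sides.
\item $A^e$ is an iterated Ore extension of $R^e$ in the variables $x_1,\dots,x_n,y_1,\dots,y_n$, in this order, if and only if
\begin{enumerate}
\item[(O1)] $\{x_j,R\}\subseteq A_{j-1}x_j+A_{j-1}$ for all $j$, and
\item[(O2)] $\partial\{x_i,x_j\}/\partial x_l=0$ for all $i<j<l$.
\end{enumerate}
\item Suppose that $R$ is a domain and $n=1$. Then $A^e$ is an iterated Ore extension of $R^e$, of any length and in any variables, if and only if $A$ is a Poisson-Ore extension of $R$.
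\end{enumerate}
\end{theorem}

Iterated Poisson-Ore extensions satisfy (O1) and (O2), so part (3) contains \cite[Theorem 0.1]{LWZ1}, and part (4) is a converse to it. The proof of (1) rests on a relative Poincar\'e-Birkhoff-Witt (PBW) theorem that needs no hypothesis on $\Omega_R$. For (2), we write $\gr A^e$ as a smash product and untwist it by adjoining partial derivatives. This embedding can replace the Ore structure when that structure does not exist.

We call the extension \emph{linear} if $\{x_i,R\}\subseteq R+\sum_jRx_j$ for all $i$. This puts no condition on the brackets $\{x_i,x_j\}$.

\begin{corollary}\label{Cor}
Let $A$ be a Poisson polynomial extension of $R$ in $n$ variables. Each of the following properties holds for $A^e$ if and only if it holds for $R^e$:
\begin{enumerate}
\item being a domain;
\item being Noetherian;
\item being Noetherian of finite Krull dimension.
\end{enumerate}
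If $R$ is essentially of finite type, or if the extension is linear, then the following pass from $R^e$ to $A^e$:
\begin{enumerate}
\item[(4)] having finite global dimension;
\item[(5)] being twisted Calabi-Yau, the dimension increasing by $2n$.
\end{enumerate}
For $(4)$ it is also enough that $\Omega_R$ be projective or finitely presented. If $R$ is connected graded and the extension is graded, then the following pass from $R^e$ to $A^e$ as well:
\begin{enumerate}
\item[(6)] being Artin-Schelter regular;
\item[(7)] being Koszul, provided that $R$ is finitely generated and all $x_i$ have degree one.
\end{enumerate}
\end{corollary}

In (4) we prove that the global dimension grows by at most $2n$ in the linear case, which is attained by the zero bracket, and by at most $4n$ in the other cases. Two questions about nonlinear extensions remain open here: whether $2n$ is always a bound, and whether (4) and (5) hold with no condition on $R$. For smooth affine $R$, part (1) of the theorem and most of the corollary follow from \cite{Ri} and \cite{LWZ3}. Our results allow singular $R$, and most of them allow $R$ of infinite type.

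As a first application, we obtain all seven properties for all double Poisson-Ore extensions, which is the statement missing from \cite{LOWY}. We then give examples on both sides of the Ore criterion. Finally we show that the absolute PBW theorem $\gr R^e\cong\Sym_R\Omega_R$ can fail, so it is not available for proving Theorem \ref{Thm}(1). That theorem is known for smooth algebras \cite{Ri} and for integral hypersurfaces in them \cite{LOV}. It is asserted for all Poisson algebras in \cite[Theorem 3.5]{Ba}, and our example contradicts that assertion.

\section{Preliminaries}
The base field $\K$ is arbitrary, and $\otimes$ means $\otimes_\K$. Modules are left modules unless stated otherwise. In an Ore extension $S[t;\sigma,\delta]$ the map $\sigma$ is an automorphism. Equivalently, the powers of $t$ form both a left and a right $S$-basis, and $St+S=tS+S$.

\subsection{Poisson-Ore extensions}
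A Poisson polynomial extension $R[x]$ is a \emph{Poisson-Ore extension} if $\{x,r\}=\alpha(r)x+\delta(r)$ for some maps $\alpha,\delta\colon R\to R$; see \cite{Oh2}. Thus it is a linear extension in one variable. A graded Poisson algebra has a bracket of degree zero, and in a graded extension the $x_i$ are homogeneous of positive degree.

\subsection{Universal enveloping algebras}\label{UEA}
A Lie-Rinehart algebra $(R,L)$ is an $R$-module $L$ with a $\K$-linear Lie bracket and an $R$-linear Lie map $L\to\Der R$, such that $[D,rE]=r[D,E]+D(r)E$. Its enveloping algebra $U(R,L)$ is generated by the algebra $R$ and the space $L$, subject to
\[
r\cdot D=rD,\qquad DE-ED=[D,E],\qquad Dr-rD=D(r).
\]
It acts on $R$, and so contains $R$. We use the following results of Rinehart \cite[Theorem 3.1, Lemma 4.1]{Ri}. If $L$ is projective, then the order filtration of $U=U(R,L)$ has associated graded algebra $\Sym_RL$, so $U$ is projective over $R$. If moreover $L$ has finite rank $r$, then $\pd_UR\le r$.

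For a Poisson algebra $R$ we have $R^e=U(R,\Omega_R)$, where $m_r=r$, $h_r=dr$, $[dr,ds]=d\{r,s\}$ and $dr(s)=\{r,s\}$; see \cite{Hu,LWZ2}. We have $(R\otimes R)^e=R^e\otimes R^e$. There is an anti-automorphism $\omega$ of $R^e$ that fixes $R$ and sends $h_r$ to $-h_r$, so left and right properties of $R^e$ agree. If $R$ is essentially of finite type, then $R^e$ is Noetherian, since its associated graded algebra is a quotient of $\Sym_R\Omega_R$.

\subsection{Smash products}
Let $U=U(R,L)$, and let $C$ be a commutative $R$-algebra. An \emph{action} of $L$ on $C$ is an $R$-linear Lie map $L\to\Der C$ extending the action on $R$. Then $(C,C\otimes_RL)$ is a Lie-Rinehart algebra, and we denote its enveloping algebra by $C\#U$. When $U=R^e$, the anti-automorphism $\omega$ extends to $C\#U$ and fixes $C$.

If $M$ is a $C\#U$-module and $P$ is a $U$-module, then $M\otimes_RP$ is a $C\#U$-module, with $C$ acting on $M$ and $L$ acting by the Leibniz rule.

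\begin{lemma}\label{smash}
Let $B=C\#U$. The multiplication maps $C\otimes_RU\to B$ and $U\otimes_RC\to B$ are bijective. For every $B$-module $M$ we have $M\otimes_RU\cong B\otimes_CM$.
\end{lemma}
\begin{proof}
Both maps are onto. The formulas $D(c\otimes u)=D(c)\otimes u+c\otimes Du$ and $(u\otimes c)D=uD\otimes c-u\otimes D(c)$ make their sources into a left and a right $B$-module. Acting on $1\otimes1$ gives the inverse maps.

For a $B$-module $N$, the rule $\varphi\mapsto D\varphi-\varphi D$ makes $\Hom_C(M,N)$ a $U$-module, and $\Hom_B(M\otimes_RP,N)=\Hom_U(P,\Hom_C(M,N))$. Taking $P=U$ proves the last claim.
\end{proof}

In particular, localizing $C$ at a multiplicative set gives an Ore localization of $B$.

\subsection{Ring-theoretic and homological facts}\label{facts}
The following are in \cite[1.2.9, 1.6.9, 6.5.3, 6.5.4, 6.5.6, 7.5.3, 7.6.18]{MR}.
\begin{itemize}
\item An Ore extension of a Noetherian ring is Noetherian, and raises the Krull dimension by at most one. Any Ore extension raises the global dimension by at most one.
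\item The Noetherian property, and upper bounds for both dimensions, pass from $\gr S$ to an $\mathbb N$-filtered algebra $S$.
\item The Noetherian property, and upper bounds for the Krull dimension, descend along faithfully flat extensions.
\end{itemize}

An algebra $S$ is \emph{twisted Calabi-Yau} of dimension $d$ if it satisfies two conditions. First, it is homologically smooth: it has a finite resolution by finitely generated projective bimodules. Second, $\Ext^i_{S\otimes S^{op}}(S,S\otimes S)$ vanishes for $i\ne d$, and for $i=d$ contains an element that is both a left and a right $S$-basis. The latter says that this bimodule is $S$ twisted by an automorphism.

A connected graded algebra $S$ is \emph{Artin-Schelter regular} if it has finite global dimension $d$ and finite GK-dimension, and $\Ext_S^*(\K,S)$ is one-dimensional and lies in cohomological degree $d$. It is \emph{Koszul} if each $\Tor_i^S(\K,\K)$ is concentrated in degree $i$.

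\begin{lemma}\label{lift}
Let $S$ be an $\mathbb N$-filtered algebra and $M$ an $\mathbb N$-filtered module. Suppose that $\gr M$ has a resolution by finitely generated graded free modules. Then $M$ has a resolution by finitely generated free modules, and $\pd M\le\pd\gr M$. If $\Ext^i_{\gr S}(\gr M,\gr S)=0$ for $i\neq e$, then $\Ext^i_S(M,S)=0$ for $i\ne e$. In that case $\Ext_S^e(M,S)$ has an exhaustive filtration, bounded below, whose associated graded module is $\Ext^e_{\gr S}(\gr M,\gr S)$.
\end{lemma}
\begin{proof}
The resolution lifts to a filtered free resolution of $M$, and the inequality holds, by \cite[\S7.6]{MR}. Each term of the dual complex has an exhaustive filtration that is bounded below. Its spectral sequence therefore converges, and it degenerates by hypothesis.
\end{proof}

\section{Universal enveloping algebras of Poisson polynomial extensions}
This section proves Theorem \ref{Thm}. We begin with a relative PBW theorem. For locally free Lie algebroids such results are known; see \cite{Ca}. Here the subalgebra $L'$ is an arbitrary module. The last step of the proof follows the Koszul-complex proof of the classical theorem \cite{BG}.

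\begin{proposition}\label{PBW}
Let $(A,L)$ be a Lie-Rinehart algebra, and let $L'$ be a Lie-Rinehart subalgebra such that $L/L'$ is free on the classes of $e_1,\dots,e_n\in L$. Put $S=U(A,L')$. Then $U(A,L)$ is a free right $S$-module on the monomials $e_1^{b_1}\cdots e_n^{b_n}$.
\end{proposition}
\begin{proof}
The monomials span, by the defining relations. To prove independence we construct a module.

\emph{Step 1.} Let $P$ be the free right $S$-module on $1,e_1,\dots,e_n$. Define $j\colon L\to P$ by
\[
j\Big(D+\sum a_ie_i\Big)=D+\sum\big(e_ia_i-e_i(a_i)\big)\qquad(D\in L',\ a_i\in A).
\]
Let $a\in A$ and $D\in L'$ act on $P$ by the right $S$-linear maps that are left multiplication on $1\cdot S$ and satisfy $a\cdot e_i=j(ae_i)$ and $D\cdot e_i=e_iD+j([D,e_i])$. Then, for all $E\in L$,
\begin{equation}\label{e1}
a\cdot j(E)=j(aE)=j(E)a-E(a),\qquad D\cdot j(E)=j(E)D+j([D,E]).
\end{equation}
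Indeed, these identities hold for $E\in L'$ and for $E=e_i$. They pass from $E$ to $bE$ on substituting $j(bE)=j(E)b-E(b)$ and $[D,bE]=b[D,E]+D(b)E$.

It follows from \eqref{e1} that $a\cdot(b\cdot j(E))=(ab)\cdot j(E)$. For $D,D'\in L'$ it also follows that
\begin{align*}
(aD)\cdot j(E)&=j(aE)D+j(a[D,E])=a\cdot(D\cdot j(E)),\\
D\cdot(a\cdot j(E))-a\cdot(D\cdot j(E))&=j(D(a)E),\\
D\cdot(D'\cdot j(E))-D'\cdot(D\cdot j(E))&=j(E)[D,D']+j([[D,D'],E]).
\end{align*}
So the relations of $S$ hold, and $P$ is an $S$-bimodule.

\emph{Step 2.} Let $M=\K\langle e_1,\dots,e_n\rangle\otimes S$, and let $M_p$ be the right submodule generated by the words of length at most $p$. Let $e_i$ act on $M$ by concatenation. Let $s\in S$ act on $M_0=S$ by multiplication, and recursively by
\[
s(e_iv)=\sum_ke_k(s_kv)+s_0v,\qquad\text{where } s\cdot e_i=\sum_ke_ks_k+s_0\text{ in }P.
\]
Since $P$ is a bimodule, induction on $p$ shows that this makes each $M_p$ an $S$-bimodule. Every element of $P$ now defines an operator on $M$. Write $\hat E$ for the operator defined by $j(E)$, and put
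\[
\rho(D,E)=[\hat D,\hat E]-\widehat{[D,E]},\qquad \rho_{ik}=\rho(e_i,e_k).
\]
By \eqref{e1}, the map $\rho$ is alternating and $A$-bilinear, its values commute with $A$, and $\rho(L',L)=0$. So all its values lie in $N=\sum\rho_{ik}A$. The Jacobi identity gives
\begin{equation}\label{e2}
\sum_{\rm cyclic}[\hat D,\rho(E,F)]=-\sum_{\rm cyclic}\rho(D,[E,F])\in N.
\end{equation}
In particular, $[\hat D,\rho_{ik}]\in N$ for $D\in L'$.

Let $J_p$ be the sum of the spaces $w\rho_{ik}M_q$, where $w$ is a word and $|w|+q+2\le p$. Induction on $|w|$ shows that $SJ_p\subseteq J_p$, and clearly $e_iJ_p\subseteq J_{p+1}$. Put $J=\bigcup J_p$. All the operators $\rho(D,E)$ vanish on $M/J$, so $M/J$ is a $U(A,L)$-module.

\emph{Step 3.} We claim that $J_p\cap M_{p-1}=J_{p-1}$. Modulo $J_{p-1}$, the right $S$-module $J_p$ is generated by the elements $w\rho_{ik}w'$ with $i<k$ and $|w|+|w'|=p-2$. Their images in $M_p/M_{p-1}$ are $wc_{ik}w'\otimes1$, where $c_{ik}=e_ie_k-e_ke_i$.

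By exactness of the Koszul complex of a polynomial ring, the linear relations among the $wc_{ik}w'$ are spanned by two families:
\begin{itemize}
\item the two expansions of $wc_{ik}w'c_{lt}w''$ agree;
\item $w\big(\sum_{\rm cyclic}[e_l,c_{ik}]\big)w'=0$.
\end{itemize}
Since $\K$ is a field, these also generate the relations with coefficients in $S$. Both families lift into $J_{p-1}$. For the second this is \eqref{e2}. For the first we have
\[
w\rho_{ik}w'c_{lt}w''-wc_{ik}w'\rho_{lt}w''
=w\rho_{ik}w'\widehat{[e_l,e_t]}w''-w\widehat{[e_i,e_k]}w'\rho_{lt}w''\in J_{p-1}.
\]
This proves the claim, and hence $J\cap M_p=J_p$.

Thus the leading part of any element of $J$ lies in $(c_{ik})\otimes S$, where $(c_{ik})$ is the commutator ideal of the free algebra. So the ordered words are right $S$-independent in $M/J$. They are the images of the ordered monomials acting on $1$.
\end{proof}

Now let $A$ be as in Theorem \ref{Thm}, and put $U=R^e$. We have
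\[
\Omega_A=L'\oplus A\,dx_1\oplus\dots\oplus A\,dx_n,\qquad L'=A\otimes_R\Omega_R .
\]
Since $R$ is a Poisson subalgebra, $L'$ is a Lie-Rinehart subalgebra. Its enveloping algebra is $S=A\#U$. Proposition \ref{PBW} applies with any ordering of the $y_i$. Using also $\omega$ and Lemma \ref{smash}, we get
\begin{equation}\label{e3}
A^e=\bigoplus_by^bS=\bigoplus_bSy^b,\qquad S=\bigoplus_ax^aU=\bigoplus_aUx^a .
\end{equation}

Next we identify two associated graded algebras of $A^e$. For $C=R[z_1,\dots,z_m]$, we call an action of $L$ on $C$ \emph{linear} if $L(z_i)\subseteq\sum_jRz_j$ for all $i$.

\begin{lemma}\label{graded}
Let $C=R[z_1,\dots,z_{2n}]$.
\begin{enumerate}
\item For the filtration by degree in the $y_i$, we have $\gr A^e\cong C\#U$ for some action of $\Omega_R$ on $C$.
\item If the extension is linear, then $A^e$ has an $\mathbb N$-filtration with $\gr A^e\cong C\#U$, where the action is linear and the degree zero component is $U$.
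\end{enumerate}
In both cases $U$ lies in degree zero, and the $z_i$ are the symbols of the $x_i$ and $y_i$.
\end{lemma}
\begin{proof}
Give $U$ weight $0$. In (1), give $x_i$ weight $0$ and $y_i$ weight $1$. In (2), give $x_i$ weight $1$ and $y_i$ weight $N$, where $N\ge2$ bounds the $x$-degrees of all $\{x_i,x_j\}$. Filter $A^e$ by the spans of products of bounded weight. We have
\[
[y_i,a]=\{x_i,a\},\qquad [y_i,y_j]=h_{\{x_i,x_j\}},\qquad [h_r,x_i]=\{r,x_i\},\qquad [h_r,y_i]=h_{\{r,x_i\}}
\]
for $a\in A$ and $r\in R$. The first two relations show that the symbols $z_i$ commute with $R$ and with each other. The last two show that $[h_r,-]$ preserves the algebra generated by $R$ and the $z_i$. In case (2) they show that it preserves $\sum Rz_i$.

So $\gr A^e$ is spanned over $U$ by the monomials in the $z_i$, and these are independent by \eqref{e3}. The derivations $[h_r,-]$ define the action, and $C\#U\to\gr A^e$ is bijective by Lemma \ref{smash}.
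\end{proof}

The third ingredient is the embedding into a Weyl algebra. It writes each derivation in coordinates. Weyl algebras are split off from smash products with vector fields in a similar way in \cite{BIN}. Let $\D_m$ have generators $z_i,\partial_i$ with $[\partial_i,z_j]=\delta_{ij}$.

\begin{proposition}\label{Weyl}
Let $(R,L)$ be any Lie-Rinehart algebra acting on $C=R[z_1,\dots,z_m]$. Put $U=U(R,L)$, $B=C\#U$ and $W=U\otimes\D_m$. Then
\[
\iota(c)=c,\qquad \iota(D)=D\otimes1+\sum_iD(z_i)\partial_i\qquad(c\in C,\ D\in L)
\]
defines an injective algebra map $\iota\colon B\to W$, and $W=\bigoplus_b\iota(B)\partial^b=\bigoplus_b\partial^b\iota(B)$.
\end{proposition}
\begin{proof}
The map $D\mapsto\iota(D)$ is $R$-linear. The derivations $[\iota(D),-]$ and $D$ of $C$ agree on $R$ and on the $z_i$, so they are equal. Moreover
\[
[\iota(D),\iota(E)]=[D,E]\otimes1+\sum_i\big(D(E(z_i))-E(D(z_i))\big)\partial_i=\iota([D,E]).
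\]
Hence $\iota$ is an algebra map.

Let $F_pU$ be the order filtration. The elements $\sum D(z_i)\partial_i$ lie in $F_0U\otimes\D_m$. So $\iota(u)-u\otimes1\in F_{p-1}U\otimes\D_m$ for $u\in F_pU$. Therefore the two linear endomorphisms of $W$ given by
\[
u\otimes z^a\partial^b\mapsto z^a\iota(u)\partial^b,\qquad u\otimes\partial^bz^a\mapsto\partial^b\iota(u)z^a
\]
are the identity on the associated graded space. So they are bijective. Since $B=\bigoplus z^aU=\bigoplus Uz^a$, all the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm}]
Part (1) is \eqref{e3}. Part (2) combines Lemma \ref{graded}(1) and Proposition \ref{Weyl}.

(3) Put $S_j=\bigoplus Ux^a$ and $T_j=\bigoplus Sy^b$, where the exponents are supported on the first $j$ indices. If $A^e$ is an iterated Ore extension in the given variables, then these are its successive stages. Hence $\{x_j,r\}=[x_j,h_r]\in S_{j-1}x_j+S_{j-1}$, which gives (O1) by \eqref{e3}. Also, for $i<j$,
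\[
[y_i,y_j]\in T_j\cap\Big(S+\sum_l\frac{\partial\{x_i,x_j\}}{\partial x_l}\,y_l\Big),
\]
which gives (O2).

Conversely, assume (O1) and (O2). Then $A_j$ is stable under $\{R,-\}$, so $S_j=A_j\#U$ is a subalgebra. Also $L_j=L'\oplus A\,dx_1\oplus\dots\oplus A\,dx_j$ is a Lie-Rinehart subalgebra of $\Omega_A$, so $T_j=U(A,L_j)$ by Proposition \ref{PBW}.

By \eqref{e3}, used with both orderings of the $y_i$, the powers of $x_j$ form a left and a right basis of $S_j$ over $S_{j-1}$. Likewise the powers of $y_j$ form a left and a right basis of $T_j$ over $T_{j-1}$. The commutators of $x_j$ with the generators of $S_{j-1}$ lie in $A_{j-1}x_j+A_{j-1}$. The commutators of $y_j$ with $A$ and $L_{j-1}$ lie in $Ay_j+T_{j-1}=y_jA+T_{j-1}$. So every step is an Ore extension.

(4) One direction is a case of (3). For the other, write $A=R[x]$ and suppose that
\[
R^e=Q_0\subset\dots\subset Q_l=A^e,\qquad Q_j=Q_{j-1}[t_j;\sigma_j,\delta_j].
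\]
Let $F$ be the fraction field of $R$. By Lemma \ref{smash}, $F[x]^e=F\otimes_RA^e=A^e\otimes_RF$, and this is a domain by Rinehart's theorem. The kernel $I$ of $A^e\to F[x]^e$ is thus both the left and the right $R$-torsion of $A^e$. Consequently
\[
I\cap Q_j=\bigoplus_i(I\cap Q_{j-1})t_j^i=\bigoplus_it_j^i(I\cap Q_{j-1}).
\]
Since $I$ is an ideal, $\sigma_j^{\pm1}$ and $\delta_j$ preserve $I\cap Q_{j-1}$. So the images $\bar Q_j\subseteq F[x]^e$ form an iterated Ore extension of domains.

By (1) applied to $F[x]$, we have $x\notin\bar Q_0$. Take the least $j$ with $x\in\bar Q_j$, and let $e\ge1$ be the degree of $x$ in $t_j$. A polynomial of degree $p$ in $R[x]$ has degree $pe$ in $t_j$. But $\{r,x\}=h_rx-xh_r$ has degree at most $e$ in $t_j$. Hence $\{r,x\}\in Rx+R$ for all $r\in R$.
\end{proof}

\section{Ring-theoretic invariants}
By Lemma \ref{graded}, we are led to compare $U$ with $B=C\#U$, where $C=R[z_1,\dots,z_m]$. We keep the notation of Proposition \ref{Weyl} and regard $B$ as a subalgebra of $W$. We treat the global dimension first.

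\begin{proposition}\label{gld}
Suppose that $\gldim U=d<\infty$.
\begin{enumerate}
\item If the action is linear, then $\gldim B\le d+m$.
\item If $L$ is projective or finitely presented over $R$, then $\gldim B\le d+2m$.
\end{enumerate}
\end{proposition}
\begin{proof}
For a $C$-module $M$, the Koszul complex of the operators $z_i\otimes1-1\otimes z_i$ is
\begin{equation}\label{e4}
0\to C\otimes_R\Lambda^mV\otimes_RM\to\dots\to C\otimes_RM\to M\to0,\qquad V=\bigoplus_iRz_i.
\end{equation}
It is exact, and split over $R$.

(1) Here $V$ is a $U$-module. If $M$ is a $B$-module, then \eqref{e4} is a complex of $B$-modules, with terms $B\otimes_U(\Lambda^pV\otimes_RM)$. Since $B$ is free over $U$, these terms have projective dimension at most $d$.

(2) We have $B\otimes_C-=U\otimes_R-$, so this functor keeps \eqref{e4} exact. The resulting terms are sums of copies of $B\otimes_U(U\otimes_RM)$. Hence
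\[
\pd_B(B\otimes_CM)\le d+m\quad\text{for every $C$-module }M.
\]

Now let $\bar R=(R/J)_f$, where $J$ is an $L$-stable ideal and $f\in R$, and put $\bar U=\bar R\#U$. Suppose that $\bar R\otimes_RL$ is projective, and that $\bar R$ has a projective resolution $P_\bullet$ of length $r$ over $\bar U$. This resolution splits over $\bar R$.

Let $M$ be a $B$-module on which $R$ acts through $\bar R$. Then $M\otimes_{\bar R}P_\bullet$ resolves $M$. Its terms are summands of direct sums of copies of $M\otimes_{\bar R}\bar U=M\otimes_RU\cong B\otimes_CM$. Therefore
\begin{equation}\label{e5}
\pd_BM\le d+m+r.
\end{equation}
If $L$ is projective, we take $\bar R=R$ and $r=d$, and conclude that $\gldim B<\infty$.

Suppose instead that $L$ is finitely presented. Let $0=J_{-1}\subseteq J_0\subseteq\dots\subseteq J_s=R$ be its Fitting ideals, which are finitely generated. They are $L$-stable. Indeed, for $D\in L$ and $\varepsilon^2=0$, the automorphism $1+\varepsilon D$ of $R[\varepsilon]$ is covered by the automorphism $1+\varepsilon[D,-]$ of $L[\varepsilon]$, and Fitting ideals commute with base change. For $f\in J_j$, the module $L$ becomes projective of rank $j$ over $(R/J_{j-1})_f$; see \cite[\S20.2]{Ei}.

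We show by descending induction on $j$ that the $B$-modules killed by $J_j$ have bounded projective dimension. This is trivial for $j=s$. Assume it for $j$. The same bound then holds for every $B$-module that is the union of the submodules killed by the powers of $J_j$, by Auslander's lemma on unions \cite[Proposition 3]{Au}.

Let $M$ be killed by $J_{j-1}$, and write $J_j=(f_1,\dots,f_t)$. The \v Cech complex
\[
0\to M\to\bigoplus_iM_{f_i}\to\dots\to M_{f_1\cdots f_t}\to0
\]
is a complex of $B$-modules. Its cohomology modules are unions of the kind just described. Its terms other than $M$ satisfy \eqref{e5} with $r=j$. So $\pd_BM$ is bounded independently of $M$. The case $j=-1$ gives $\gldim B<\infty$.

Finally, in either case let $\pd_BM=e$. Then $\Ext_B^e(M,G)\ne0$ for some free module $G$. By Proposition \ref{Weyl}, $G$ is a direct summand of $W\otimes_BG$, and
\[
\Ext_B^e(M,W\otimes_BG)=\Ext^e_W(W\otimes_BM,W\otimes_BG).
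\]
Hence $e\le\gldim W\le d+2m$.
\end{proof}

The Gorenstein-type conditions will follow from a form of local duality. For $D\in L$, put $\dv D=\sum_i\partial D(z_i)/\partial z_i\in C$. This is $R$-linear in $D$, and $\dv[D,E]=D(\dv E)-E(\dv D)$. So there is an automorphism $\tau$ of $B$ that fixes $C$ and sends $D$ to $D+\dv D$. Let $M^\tau$ denote the module $M$ with $b$ acting as $\tau(b)$.

\begin{lemma}\label{dual}
Let $M$ be a $B$-module on which every $z_i$ acts locally nilpotently. Then there are isomorphisms of right $U$-modules
\[
\Ext^i_B(M,B)\cong\Ext_U^{i-m}(M^\tau,U).
\]
They are homogeneous if the data are graded and $M$ has resolutions by finitely generated graded free modules over $B$ and over $U$.
\end{lemma}
\begin{proof}
If some $z_i$ acts bijectively on a $B$-module $N$, then $\Ext_B^*(M,N)=0$, by localization at $z_i$. So, for any $N$, the groups $\Ext^*_B(M,N)$ are unchanged when $N$ is replaced by its \v Cech complex
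\[
N\to\bigoplus_iN_{z_i}\to\dots\to N_{z_1\cdots z_m}.
\]
We apply this to two $(W,U)$-bimodules.

The first is $U\otimes\K[z]$, which is isomorphic to $B$ as a $(B,U)$-bimodule. Its \v Cech complex has cohomology only in degree $m$. That cohomology is $U\otimes H$, where $H=H^m_{(z)}(\K[z])$.

The second is $N=\Hom_\K(\K[z],U)$, with $U$ acting on values and
\[
(z_i\varphi)(p)=\varphi(z_ip),\qquad(\partial_i\varphi)(p)=-\varphi(\partial p/\partial z_i).
\]
It is injective over $\K[z]$. So its \v Cech complex has cohomology only in degree $0$, namely the $(z)$-torsion of $N$. The residue pairing identifies this torsion with $U\otimes H$ as a $(W,U)$-bimodule. Thus
\[
\Ext^i_B(M,B)\cong\Ext^{i-m}_B(M,U\otimes H)\cong\Ext_B^{i-m}(M,N).
\]

Write $N=\Hom_R(C,U)$. The formula for $\iota(D)$ gives
\[
(D\varphi)(c)=D\varphi(c)-\varphi(D(c))-\varphi(c\dv D).
\]
Without its last term, this is the action on the coinduced module $\Hom_U(B,U)=\Hom_R(C,U)$. So $N^\tau\cong\Hom_U(B,U)$. Since $B$ is free over $U$, adjunction gives the result.

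The isomorphism is built from the \v Cech connecting map, restriction to $U$, and the residue map $U\otimes H\to U$. All three are homogeneous.
\end{proof}

\begin{proposition}\label{CY}
Let $A$ be a Poisson polynomial extension of $R$ in $n$ variables. Suppose that $R$ is essentially of finite type or that the extension is linear. If $U=R^e$ is twisted Calabi-Yau of dimension $d$, then $A^e$ is twisted Calabi-Yau of dimension $d+2n$.
\end{proposition}
\begin{proof}
Let $B=\gr A^e$ and $m=2n$. We use Lemma \ref{graded}(2) in the linear case and Lemma \ref{graded}(1) otherwise. By means of $\omega$, we regard $B$-bimodules as modules over $\Gamma=B\otimes B$.

\emph{Smoothness of $B$.} In the linear case take $M=B$ in \eqref{e4}. This resolves the bimodule $B$ by the bimodules
\[
B\otimes_U(\Lambda^pV\otimes_RU)\otimes_UB.
\]
The functor $\Lambda^pV\otimes_R-$ is exact. It preserves free modules of finite rank, by Lemma \ref{smash} with $C=R$. Since $U$ is homologically smooth, each of these bimodules has a finite resolution by finitely generated graded projectives. So $B$ has one too.

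In the other case, $U\otimes U=(R\otimes R)^e$ is Noetherian. It has finite global dimension because $U$ is homologically smooth. Then $\Gamma=(C\otimes C)\#(U\otimes U)$ is Noetherian by Proposition \ref{Weyl}, and has finite global dimension by Proposition \ref{gld}(2). So $B$ is again homologically smooth.

\emph{The dual of $B$.} Let $\Gamma'=B\otimes U$. It is the enveloping algebra of a Lie-Rinehart algebra over $C\otimes R$. We have
\[
\Gamma=(C\otimes R)[z'_1,\dots,z'_m]\#\Gamma',\qquad z'_i=1\otimes z_i-z_i\otimes1.
\]
The $z_i'$ act on $B$ as commutators, and so act locally nilpotently. Thus Lemma \ref{dual} applies to $\Gamma'\subset\Gamma$, and the relevant automorphism of $\Gamma$ is $1\otimes\tau$.

Put $\theta=\omega\tau\omega$. The map $\theta^{-1}$ identifies the $\Gamma'$-module $B^{1\otimes\tau}$ with the twist of $B=\Gamma'\otimes_{U\otimes U}U$ by the automorphism $\theta^{-1}\otimes1$ of $\Gamma'$. Up to this twist and a shift of grading, we obtain an isomorphism of graded right $\Gamma'$-modules
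\[
\Ext^i_\Gamma(B,\Gamma)\cong\Ext^{i-m}_{U\otimes U}(U,U\otimes U)\otimes_{U\otimes U}(B\otimes U).
\]
So this group vanishes for $i\neq d+m$. Moreover $X=\Ext^{d+m}_\Gamma(B,\Gamma)$ has a homogeneous basis element $g$ over $B\otimes1$, coming from the two-sided basis element for $U$. By symmetry, $X$ also has a homogeneous basis element over $1\otimes B$.

In the linear case $B_0=U$ and $\tau(U)=U$. The lowest homogeneous component of $X$ is then $g(U\otimes1)$, and $g$ is also a basis of it over $1\otimes U$. Hence $g$ is a basis of $X$ on both sides.

\emph{Lifting.} By Lemma \ref{lift}, $A^e$ is homologically smooth, and its bimodule dual is concentrated in degree $d+m$. Homogeneous bases of $X$ lift to bases of this dual, which settles the linear case.

In the other case $A^e$ is Noetherian, and its dual has a left basis $g$ and a right basis $bg$ for some $b\in A^e$. Write $g=bgc$ and $gc=c'g$. Then $bc'=1$, so $b$ is a unit of the Noetherian ring $A^e$. Thus $g$ is a right basis as well.
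\end{proof}

For the Koszul property we descend from $W$ to $B$, by a nilpotence argument of the kind used in \cite{Mw}.

\begin{proposition}\label{Kos}
Let $R$ be a finitely generated connected graded Poisson algebra, and put $U=R^e$. Suppose that $\deg z_i=1$ for all $i$ and that the action is graded. If $U$ is Koszul, then so is $B$.
\end{proposition}
\begin{proof}
Grade $W$ by $\deg\partial_i=-1$, and let $U[z]=U\otimes\K[z]\subset W$. This subalgebra is Koszul.

The right $W$-module $\K\otimes_BW$ has basis $\{1\otimes\partial^b\}$, so it lies in degrees $\le0$. Its generator is therefore killed by the augmentation ideal of $U[z]$. Comparing bases gives $\K\otimes_BW\cong\K\otimes_{U[z]}W$. Hence $\Tor^B_i(\K,Y)\cong\Tor_i^{U[z]}(\K,Y)$ for every graded $W$-module $Y$. In particular,
\begin{equation}\label{e6}
\text{if $Y$ lies in degrees $\le-s$, then }\Tor^B_i(\K,Y)_j=0\text{ for }j>i-s.
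\end{equation}

Define graded $B$-modules by $N_0=\K$ and the exact sequences
\begin{equation}\label{e7}
0\to N_s\to W\otimes_BN_s\to N_{s+1}\to0.
\end{equation}
Since $W\otimes_BN_s=\bigoplus_b\partial^bN_s$, the modules $N_s$ and $W\otimes_BN_s$ lie in degrees $\le-s$. Fix $j>i$. By \eqref{e6}, the connecting maps
\[
\Tor^B_{i+s+1}(\K,N_{s+1})_j\to\Tor^B_{i+s}(\K,N_s)_j
\]
are surjective for all $s\ge0$.

On the other hand, $R_+$ commutes with the $\partial_i$, so it kills every module in \eqref{e7}. These are therefore exact sequences of modules over
\[
\bar B=B/R_+B=\K[z]\#U(\mathfrak g),\qquad\mathfrak g=R_+/R_+^2.
\]
The Lie algebra $\mathfrak g$ is finite-dimensional, so $\bar B$ has finite global dimension. For large $t$, the splice of the first $t$ sequences is thus zero in $\Ext^t_{\bar B}(N_t,\K)$, and hence in $\Ext^t_B(N_t,\K)$. So the composite of $t$ connecting maps is zero. As it is also surjective, $\Tor_i^B(\K,\K)_j=0$ for $j>i$. The vanishing for $j<i$ holds for every connected graded algebra.
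\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Put $U=R^e$ and $B=\gr A^e$. By Theorem \ref{Thm}(1), $A^e$ contains $U$ and is faithfully flat over it. So properties (1)--(3) pass from $A^e$ to $U$. We turn to the other direction.

(1) If $U$ is a domain, then $R$ is a domain, with fraction field $F$ say, and the free $U$-module $A^e$ is torsion-free over $R$. So $A^e$ embeds in $F\otimes_RA^e=F[x_1,\dots,x_n]^e$, which is a domain by Rinehart's theorem.

(2), (3) By Subsection \ref{facts} and Theorem \ref{Thm}(2), these properties pass from $U$ to $U\otimes\D_{2n}$, then to $B$, and then to $A^e$.

(4) This follows from Lemma \ref{graded} and Proposition \ref{gld}, which also give the bounds stated in the introduction.

(5) This is Proposition \ref{CY}.

(6) Let $U$ be Artin-Schelter regular of dimension $d$, and put $\mathfrak g=R_+/R_+^2$. The quotient $U/R_+U=U(\mathfrak g)$ has finite GK-dimension, so $\mathfrak g$ is finite-dimensional. Thus $R$ is finitely generated. It follows that $A^e$ and $B$ are Noetherian and that $A^e$ has finite GK-dimension. By (4), $A^e$ has finite global dimension. Lemma \ref{dual} gives
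\[
\Ext^i_B(\K,B)\cong\Ext_U^{i-2n}(\K,U).
\]
By Lemma \ref{lift}, $\Ext^*_{A^e}(\K,A^e)$ is one-dimensional and lies in cohomological degree $d+2n$. This number is then $\pd\K=\gldim A^e$.

(7) By Proposition \ref{Kos}, $B$ is Koszul for the grading induced from $A^e$. Filtering the bar complex gives $\dim\Tor_i^{A^e}(\K,\K)_j\le\dim\Tor_i^B(\K,\K)_j$. So $A^e$ is Koszul.
\end{proof}

\section{Examples}
We apply the results to the extensions studied in \cite{LOWY}, and to brackets of higher degree. We end with the failure of the absolute PBW theorem.

\subsection{Double Poisson-Ore extensions}
A double Poisson-Ore extension \cite{LOW} is a Poisson polynomial extension $R[x_1,x_2]$ in which
\begin{align*}
\{x_i,r\}&=\alpha_{i1}(r)x_1+\alpha_{i2}(r)x_2+\nu_i(r),\\
\{x_2,x_1\}&=q_{11}x_1^2+q_{12}x_1x_2+w_1x_1+w_2x_2+w_0,
\end{align*}
where $\alpha_{ij},\nu_i\colon R\to R$ are maps, $q_{1j}\in\K$ and $w_j\in R$. When $\alpha_{12}=0$ or $\alpha_{21}=0$, the inheritance results of \cite{LWZ1} were carried over in \cite[Corollary 2.4]{LOWY}. Every double Poisson-Ore extension is linear, so Corollary \ref{Cor} removes this restriction.

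\begin{proposition}
Let $A$ be a double Poisson-Ore extension of an arbitrary Poisson algebra $R$. Then properties $(1)$--$(5)$ of Corollary \ref{Cor} pass from $R^e$ to $A^e$, and $\gldim A^e\le\gldim R^e+4$. In the graded setting of that corollary, so do $(6)$ and $(7)$.
\end{proposition}

\subsection{Brackets of higher degree}
Let $A=\K[x_1,x_2]$ with $\{x_1,x_2\}=f$ for any polynomial $f$. Over $R=\K$, conditions (O1) and (O2) hold trivially. So $A^e$ is an iterated Ore extension of $\K$ of length four.

For $f=x_1^2x_2^2$, however, $A$ is not an iterated Poisson-Ore extension of $\K$ in any coordinates $u,v$. Indeed, $\{u,v\}$ is a nonzero scalar multiple of $f$. If it had degree at most one in $v$, then its repeated factors $x_1$ and $x_2$ would both lie in $\K[u]$, which is impossible. So Theorem \ref{Thm}(3) yields iterated Ore extensions that \cite[Theorem 0.1]{LWZ1} does not.

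In the opposite direction, let $R$ be a Poisson domain, let $\alpha\ne0$ be a derivation of both its product and its bracket, and let $f\in\K[x]$. The rule $\{r,x\}=\alpha(r)f(x)$ defines a Poisson polynomial extension $A=R[x]$, because
\[
\{r,\{s,x\}\}-\{s,\{r,x\}\}=\big(\{r,\alpha(s)\}+\{\alpha(r),s\}\big)f=\{\{r,s\},x\}.
\]
If $\deg f\ge2$, then Theorem \ref{Thm}(4) shows that $A^e$ is not an iterated Ore extension of $R^e$ in any variables. Corollary \ref{Cor} applies to it all the same.

\subsection{Failure of the absolute PBW theorem}
Let $\operatorname{char}\K\ne2$, and let
\[
R=\K[u,v,w]/(u,v,w)^2,\qquad\{u,v\}=v,\quad\{u,w\}=\{v,w\}=0.
\]
This is the quotient of the symmetric algebra of a Lie algebra $\mathfrak g=\langle u,v,w\rangle$ by a Poisson ideal. Truncations of this kind were used by Mathieu \cite{Ma} to obstruct deformation quantization.

\begin{proposition}
The element $w\,dv$ is nonzero in $\Omega_R$, but $wh_v=0$ in $R^e$. Hence the canonical map $\Sym_R\Omega_R\to\gr R^e$, for the order filtration, is not injective.
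\end{proposition}
\begin{proof}
The module $\Omega_R$ is the quotient of $R\otimes\mathfrak g$ by the span of the elements $p\,dq+q\,dp$ with $p,q\in\mathfrak g$. So $\Omega_R=\mathfrak g\oplus\Lambda^2\mathfrak g$, and $w\,dv\neq0$.

In $R^e$ we have $ph_q=-qh_p$ and $ph_p=0$ for $p,q\in\mathfrak g$. Also $[h_u,h_v]=h_v$, and $h_w$ commutes with $h_u$ and $h_v$. Put $s=wh_u$ and $t=wh_v$. Then
\[
sh_u=-uh_uh_w=0,\qquad sh_v=-uh_vh_w=vh_uh_w=vh_wh_u=-th_u.
\]
Therefore $t=w[h_u,h_v]=sh_v-th_u$, which gives
\[
t=2sh_v=-2th_u.
\]
On the other hand, $sh_v=s[h_u,h_v]=-sh_vh_u$. Multiplying by $2$ gives $t=-th_u$. The two expressions for $t$ force $t=0$.
\end{proof}

\end{document}
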